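\documentclass[journal]{IEEEtran}
\usepackage{cite,amsmath,amssymb}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{\operatorname{{\mathbb E}}}
\def\Pr{\operatorname{{\mathbb P}}}
\def\deq{\stackrel{\scriptscriptstyle\triangle}{=}}
\def\cA{{\cal A}}
\def\cS{{\cal S}}
\def\cX{{\cal X}}
\def\hcX{\widehat{\cal X}}
\def\wh#1{\widehat{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A Short Proof of Joint Universal Lossy Coding\\
and Identification for Stationary Mixing Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Raginsky showed that a smooth parametric class of stationary $\beta$-mixing sources admits variable-rate lossy codes from whose output the decoder can also identify the source. In his theorem, the Lagrangian redundancy and the identification error at block length $n$ are both $O(\sqrt{V_n\log n/n})$, where $V_n$ is a Vapnik--Chervonenkis dimension associated with the class. We give a short, elementary and self-contained proof. The encoder sends two points of a finite parameter grid: the one most likely given the past, and the one whose codebook is best for the present block. With the same memory, this code has redundancy $O(\log n/n)$ and, eventually almost surely, identification error $O(\sqrt{\log n/n})$. The Vapnik--Chervonenkis hypothesis is not needed, and the bounded distortion function need not be a metric.
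\end{abstract}

\section{Introduction}
\label{sec:intro}

A universal lossless code can be built by estimating the source, describing the estimate, and coding the data with it. As Rissanen showed \cite{Ris84}, the decoder then obtains a model of the source along with the data. In lossy coding, a good codebook need not reveal the source that it was chosen for. One may therefore ask for a single code that compresses every source of a given class almost optimally and also tells the decoder which source is active.

Raginsky constructed such codes for memoryless sources \cite{Rag08}, and then for stationary mixing sources with a possibly unbounded parameter space \cite{Rag07,Rag09}. The main theorem of \cite{Rag09} bounds both the Lagrangian redundancy and the identification error by $O(\sqrt{V_n\log n/n})$, where $V_n$ is the Vapnik--Chervonenkis (VC) dimension of a class of likelihood-ratio regions. Its proof applies a minimum-distance density estimator \cite{DevLug01} to past data and analyzes it by the VC inequalities. The estimate is quantized with an infinite random database, whose description length is controlled by a waiting-time argument in the style of \cite{KonZha02}. Three further lemmas, on randomized quantizers, Wasserstein mismatch and codebook size, control the code matched to the quantized estimate. We know of no proof that takes another route.

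The proof given here needs none of these steps. It rests on three observations.
\begin{enumerate}
\item A grid with polynomially many points approximates each source so closely that we may treat the source as a grid point. Estimation becomes a choice among finitely many hypotheses, and a union bound suffices.
\item The optimally encoded Lagrangian cost of \emph{any} codebook varies over the inputs by at most the maximal distortion. This gives the required mismatch bound at once.
\item A grid point costs only $O(\log n)$ bits, so the encoder can afford one for identification and another for compression. The estimation error then does not enter the redundancy.
\end{enumerate}
Beyond basic properties of the variational distance, we use only the Cauchy--Schwarz inequality and the Borel--Cantelli lemma. The result is also stronger. The VC hypothesis disappears, and the redundancy falls to $O(\log n/n)$, the order obtained by Chou, Effros and Gray \cite{ChoEffGra96} without identification. Thus the loss in the order of the redundancy, which \cite{Rag09} regards as the price of identification, can be avoided.

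The individual tools are well known. Choosing the best of finitely many codebooks for each block is the two-stage scheme of \cite{ChoEffGra96}, and the conclusion of \cite{Rag09} suggests seeking a compromise between that scheme and identification. The minimum-cost encoder comes from \cite{ChoLooGra89}, and Lagrangian mismatch bounds appear in \cite{Lin02,Rag09}. Bounding the error of maximum likelihood over a discrete list by the Hellinger affinity is classical \cite{LeC73,BarCov91,Bir06}. It is applied to whole trajectories, with a nearby member of the list standing in for the true law, in \cite{She25}. The blocking argument is due to Bernstein \cite{Ber27} and Yu \cite{Yu94}, and we keep the block layout of \cite{Rag09}. Our contribution is the way these tools are combined.

Section~\ref{sec:prelims} fixes notation and proves two short lemmas. Section~\ref{sec:results} states our theorem and deduces Raginsky's, and Section~\ref{sec:proof} contains the proof. Examples and open questions follow in Sections~\ref{sec:examples} and~\ref{sec:conclusion}.

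\section{Preliminaries}
\label{sec:prelims}

\subsection{Sources}

Let $\{P_\theta:\theta\in\Lambda\}$ be a class of distributions of a stationary process $\{X_i\}_{i\in\Z}$ with a Polish alphabet $\cX$, where $\Lambda$ is a nonempty open subset of $\R^k$. We write $X_i^j=(X_i,\ldots,X_j)$. The law $P^n_\theta$ of $X_1^n$ is assumed to have a density $p^n_\theta$ with respect to $\mu^n$, for a fixed $\sigma$-finite measure $\mu$ on $\cX$. Expectation under $P_\theta$ is denoted by $\E_\theta$, and $\log$ is to base $2$.

The \emph{variational distance} between probability measures $P,Q$ with densities $p,q$ is $d(P,Q)\deq\int|p-q|\le2$. We put $d_n(\theta,\theta')\deq d(P^n_\theta,P^n_{\theta'})$. Passing to marginals does not increase $d$, and $d(P\times R,Q\times R)=d(P,Q)$. If a measurable function $g$ takes its values in an interval of length $M$, then
\begin{equation}
|\E_Pg-\E_Qg|\le M\,d(P,Q).
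\label{eq:tv}
\end{equation}

The \emph{$\beta$-mixing coefficient} $\beta_\theta(j)$ is the variational distance between the joint law of $(X_{-\infty}^0,X_j^\infty)$ under $P_\theta$ and the product of the laws of $X_{-\infty}^0$ and $X_j^\infty$.

\subsection{Codes}

Let $\hcX$ be the reproduction alphabet and $\rho:\cX\times\hcX\to[0,\rho_{\max}]$ a measurable distortion function, with $\rho_{\max}<\infty$. This includes the bounded metrics of \cite{Rag09}. Put $\rho_n(x^n,\wh x^n)\deq n^{-1}\sum_i\rho(x_i,\wh x_i)$, and let $\ell_n(s)$ be the length of a binary string $s$ divided by $n$.

A \emph{variable-rate vector quantizer} $C^{n,m}$ with block length $n$ and memory length $m$ consists of a prefix-free set $\cS\subseteq\{0,1\}^*$, a measurable encoder $f:\cX^n\times\cX^m\to\cS$, and a decoder $\varphi:\cS\to\hcX^n$. The block $X_1^n$ is described by $S=f(X_1^n,X^0_{-m+1})$, and every other block is treated in the same way after a time shift. The \emph{effective memory length} is the number of past symbols that $f$ reads. For $\lambda>0$, the \emph{Lagrangian} of the code and its optimal value are
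\begin{align*}
L_\theta(C^{n,m},\lambda)&\deq\E_\theta\big\{\rho_n(X_1^n,\varphi(S))+\lambda\ell_n(S)\big\},\\
\wh L^n_\theta(\lambda)&\deq\inf_{m\ge0}\inf_{C^{n,m}}L_\theta(C^{n,m},\lambda).
\end{align*}
To each decoder $\varphi$, with domain $\cS$, we attach its \emph{cost}
\begin{equation}
g_\varphi(x^n)\deq\min_{s\in\cS}\big[\rho_n(x^n,\varphi(s))+\lambda\ell_n(s)\big].
\label{eq:cost}
\end{equation}
The minimum is attained, since there are only finitely many strings below any given length. Throughout, ties are broken by a fixed enumeration, so that all our selections are measurable. We write $\E_\theta g$ for $\E_\theta g(X_1^n)$.

\begin{lemma}
\label{lm:cost}
We have $\wh L^n_\theta(\lambda)=\inf_\varphi\E_\theta g_\varphi$. Moreover, for every decoder $\varphi$ and all $\theta,\theta'\in\Lambda$, both $|\E_\theta g_\varphi-\E_{\theta'}g_\varphi|$ and $|\wh L^n_\theta(\lambda)-\wh L^n_{\theta'}(\lambda)|$ are at most $\rho_{\max}d_n(\theta,\theta')$.
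\end{lemma}

\begin{IEEEproof}
No encoder for $\varphi$, with or without memory, pays less than $g_\varphi(x^n)$ on the input $x^n$. The encoder that sends the minimizer in \eqref{eq:cost} pays exactly this much, which proves the first claim. Next, if $s_0$ is a shortest string in $\cS$, then
\begin{equation}
\lambda\ell_n(s_0)\le g_\varphi\le\lambda\ell_n(s_0)+\rho_{\max}.
\label{eq:osc}
\end{equation}
So \eqref{eq:tv} bounds the first difference. Taking infima over $\varphi$ bounds the second.
\end{IEEEproof}

\subsection{Maximum likelihood on a finite set}

\begin{lemma}
\label{lm:ml}
Let $Q_1,\ldots,Q_N$ be probability measures with densities $q_1,\ldots,q_N$ with respect to a common $\sigma$-finite measure. Let $Z_1,\ldots,Z_n$ be i.i.d.\ with law $Q_1$, and let $I$ be an index $i$ that maximizes $\prod_jq_i(Z_j)$. Then, for every $\epsilon>0$,
\[
\Pr\{d(Q_1,Q_I)>\epsilon\}\le Ne^{-n\epsilon^2/8}.
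\]
\end{lemma}

\begin{IEEEproof}
Fix $i$ with $d(Q_1,Q_i)>\epsilon$, and put $B=\int\sqrt{q_1q_i}$. Where $I=i$, we have $\prod_jq_1(z_j)\le\prod_j\sqrt{q_1(z_j)q_i(z_j)}$. Integrating gives $\Pr\{I=i\}\le B^n$. By the Cauchy--Schwarz inequality,
\[
\epsilon^2\le\int(\sqrt{q_1}-\sqrt{q_i})^2\int(\sqrt{q_1}+\sqrt{q_i})^2=4(1-B^2).
\]
Hence $B^2\le1-\epsilon^2/4\le e^{-\epsilon^2/4}$. Now sum over all such $i$.
\end{IEEEproof}

\section{Statement of results}
\label{sec:results}

The hypotheses of \cite{Rag09} are the following three conditions. We use only the first two.

\emph{Condition 1.} There is an $r>0$ such that $\beta_\theta(j)=O(j^{-r})$ for each $\theta\in\Lambda$.

\emph{Condition 2.} Each $\theta\in\Lambda$ has constants $\delta_\theta,c_\theta>0$ such that
\[
d_n(\theta,\theta')\le c_\theta\sqrt n\,\|\theta-\theta'\|
\]
for all $n$ and all $\theta'\in\Lambda$ with $\|\theta-\theta'\|<\delta_\theta$.

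\emph{Condition 3.} The class $\cA_n$ of the sets
\[
A_{\theta,\theta'}=\{x^n:p^n_\theta(x^n)>p^n_{\theta'}(x^n)\},\qquad\theta\ne\theta',
\]
has finite VC dimension $V_n$, and $V_n=o(n/\log n)$.

Recall that $V_n$ is the largest size of a set all of whose subsets are cut out by members of $\cA_n$. Here and below, the constants in $O(\cdot)$ may depend on $\theta$ but not on $n$.

\begin{theorem}
\label{thm:main}
Assume Conditions 1 and 2, and let $\lambda,\eta>0$. There are variable-rate vector quantizers $C_*^{n,m_n}$, with memory length $m_n\le n(n+n^{(2+\eta)/r}+1)$ and effective memory length $n^2$, such that for every $\theta\in\Lambda$
\begin{equation}
L_\theta(C_*^{n,m_n},\lambda)-\wh L^n_\theta(\lambda)\le\frac{10\lambda k\log n}{n}+O\Big(\frac1n\Big).
\label{eq:red}
\end{equation}
In addition, the binary description of $X_1^n$ determines an estimate $\wh\theta_n\in\Lambda$ such that for every $\theta\in\Lambda$, with $P_\theta$-probability one,
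\begin{equation}
d_n(\theta,\wh\theta_n)\le8\sqrt{\frac{k\ln n}{n}}\quad\text{for all large }n.
\label{eq:id}
\end{equation}
\end{theorem}

\begin{corollary}[the main theorem of \cite{Rag09}]
Under Conditions 1--3, there are codes with the same memory parameters whose redundancy and (almost surely) identification error are $O(\sqrt{V_n\log n/n})$ for every $\theta\in\Lambda$.
\end{corollary}

\begin{IEEEproof}
The bounds \eqref{eq:red} and \eqref{eq:id} are both $O(\sqrt{\log n/n})$, so it suffices to have $V_n\ge1$ for large $n$. If $P_\theta\ne P_{\theta'}$, then $p^n_\theta(x^n)\ne p^n_{\theta'}(x^n)$ at some point $x^n$, for every large $n$. That point lies in exactly one of $A_{\theta,\theta'}$ and $A_{\theta',\theta}$, so $V_n\ge1$.

There remains the degenerate class in which all the $P_\theta$ coincide. Identification is then exact. If $V_n=0$, the redundancy bound says only that an optimal code for this one source exists. Its existence is taken for granted in \cite[Sec.~IV-A]{Rag09}, and one uses that code.
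\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsection{The main idea}

The description of a block names two points of a finite grid $\Lambda_n$. The first is estimated from the past, and the second selects a codebook for the present. We analyze both by comparison with a grid point $\theta_n$ next to the true parameter $\theta$. The code itself does not depend on $\theta$.

\subsection{The memory length}

Let $l_n=\lceil n^{(2+\eta)/r}\rceil$ and $m_n=n(n+l_n)$, which obeys the stated bound. Cut $X^0_{-m_n+1}$ into $n$ consecutive segments of length $n+l_n$, and let $Z_j\in\cX^n$ consist of the first $n$ symbols of the $j$th segment. Of the past, the encoder reads only the $n^2$ symbols in $Z_1,\ldots,Z_n$. By Condition~1,
\begin{equation}
\beta_\theta(l_n)=O(n^{-2-\eta}).
\label{eq:beta}
\end{equation}

\subsection{Construction of the grid}

Let $\Lambda_n$ be the set $\Lambda\cap[-n,n]^k\cap n^{-3}\Z^k$, with one fixed point of $\Lambda$ adjoined so that it is never empty. For $n\ge3$,
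\[
|\Lambda_n|\le(2n^4+1)^k+1\le n^{5k}.
\]
Give the points $a\in\Lambda_n$ distinct binary labels $u(a)$ of the common length $b_n=\lceil\log|\Lambda_n|\rceil$. Then $b_n\le5k\log n+1$ for $n\ge3$.

Given $\theta\in\Lambda$, round its coordinates down to multiples of $n^{-3}$ to obtain $\theta_n$. Then $\|\theta-\theta_n\|\le\sqrt k\,n^{-3}$. Since $\Lambda$ is open, $\theta_n\in\Lambda_n$ for all large $n$, and Condition~2 gives
\begin{equation}
\Delta_n\deq d_n(\theta,\theta_n)=O(n^{-5/2}).
\label{eq:grid}
\end{equation}

\subsection{Encoding and decoding}

For each $a\in\Lambda_n$, use Lemma~\ref{lm:cost} to pick a decoder $\varphi_a:\cS_a\to\hcX^n$ whose cost $g_a\deq g_{\varphi_a}$ satisfies $\E_ag_a\le\wh L^n_a(\lambda)+1/n$. The encoder of $C_*^{n,m_n}$ does the following.
\begin{enumerate}
\item It finds $\wh\theta_n\in\Lambda_n$ maximizing $\prod_{j=1}^np^n_{\wh\theta_n}(Z_j)$.
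\item It finds $a\in\Lambda_n$ and $s\in\cS_a$ minimizing
\[
\rho_n(X_1^n,\varphi_a(s))+\lambda\ell_n(s).
\]
\item It sends the concatenation $u(\wh\theta_n)\,u(a)\,s$.
\end{enumerate}
These strings form a prefix-free set, because the labels have fixed length and each $\cS_a$ is prefix-free. The decoder outputs the reproduction $\varphi_a(s)$ and the estimate $\wh\theta_n$.

\subsection{Performance of the code}

For every $a\in\Lambda_n$, the two bounds of Lemma~\ref{lm:cost} give
\begin{align}
\E_\theta g_a&\le\wh L^n_a(\lambda)+\frac1n+\rho_{\max}d_n(\theta,a)\nonumber\\
&\le\wh L^n_\theta(\lambda)+\frac1n+2\rho_{\max}d_n(\theta,a).
\label{eq:mismatch}
\end{align}
For large $n$, the choice $a=\theta_n$ is available to the encoder. Therefore
\begin{align*}
L_\theta(C_*^{n,m_n},\lambda)&=\frac{2\lambda b_n}{n}+\E_\theta\min_{a\in\Lambda_n}g_a\\
&\le\frac{2\lambda b_n}{n}+\wh L^n_\theta(\lambda)+\frac1n+2\rho_{\max}\Delta_n.
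\end{align*}
With \eqref{eq:grid} and the bound on $b_n$, this proves \eqref{eq:red}.

\subsection{Identification of the active source}

Let $n$ be large, put $R=P^n_{\theta_n}$, and let $W_j$ be the law of $(Z_1,\ldots,Z_j)$ under $P_\theta$. A gap of $l_n$ symbols separates $Z_j$ from the earlier blocks. So, by stationarity, $W_j$ is within variational distance $\beta_\theta(l_n)$ of $W_{j-1}\times P^n_\theta$, which is in turn within $\Delta_n$ of $W_{j-1}\times R$. Thus
\[
d(W_j,R^{\otimes j})\le\beta_\theta(l_n)+\Delta_n+d(W_{j-1},R^{\otimes(j-1)}).
\]
Since $d(W_1,R)=\Delta_n$, induction yields
\[
d(W_n,R^{\otimes n})\le n\big(\beta_\theta(l_n)+\Delta_n\big).
\]

Let $\epsilon_n=\sqrt{56k\ln n/n}$. The event $E_n=\{d_n(\theta_n,\wh\theta_n)>\epsilon_n\}$ depends only on $Z_1,\ldots,Z_n$. Under $R^{\otimes n}$ these blocks are i.i.d.\ from a member of the grid, so Lemma~\ref{lm:ml} bounds the probability of $E_n$ by $n^{5k}n^{-7k}\le n^{-2}$. Returning to the true law by \eqref{eq:tv}, and using \eqref{eq:beta} and \eqref{eq:grid}, we obtain
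\begin{equation}
P_\theta(E_n)\le n^{-2}+O(n^{-1-\eta})+O(n^{-3/2}).
\label{eq:tail}
\end{equation}
The right-hand side is summable. By the Borel--Cantelli lemma, almost surely $d_n(\theta,\wh\theta_n)\le\Delta_n+\epsilon_n$ for all large $n$. Since $\sqrt{56}<8$ and $\Delta_n=o(\epsilon_n)$, this proves \eqref{eq:id} and completes the proof of the theorem.\hfill$\blacksquare$

\begin{remark}
In the scheme of \cite{Rag09}, the estimate also selects the codebook. The theorem there does not require this, but we can arrange it and still meet its bound. Force $a=\wh\theta_n$ in step~2 and send only one label. The code with just the empty string shows that $\wh L^n_a(\lambda)\le\rho_{\max}$, so \eqref{eq:osc} gives $0\le g_a\le2\rho_{\max}+1$ for all $a\in\Lambda_n$. The law of $(\wh\theta_n,X_1^n)$ is within $\beta_\theta(l_n)$ of the product of its marginals. By \eqref{eq:tv} and \eqref{eq:mismatch}, the redundancy is therefore at most
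\[
\frac{\lambda b_n+1}{n}+(2\rho_{\max}+1)\beta_\theta(l_n)+2\rho_{\max}\E_\theta d_n(\theta,\wh\theta_n).
\]
The last expectation is at most $\Delta_n+\epsilon_n+2P_\theta(E_n)$, so by \eqref{eq:tail} the total is $O(\sqrt{\log n/n})$.
\end{remark}

\section{Examples}
\label{sec:examples}

\subsection{Gaussian and hidden Markov sources}

Section~V of \cite{Rag09} treats Gaussian memoryless sources, Gaussian autoregressive sources and hidden Markov processes. To apply Theorem~\ref{thm:main}, only the verification of Conditions 1 and 2 is needed, and the computations of VC dimension can be omitted. For hidden Markov processes (parametrized by the free entries of the transition matrix), the estimate $V_n=O(\log n)$ given there leads to the rate $O(\log n/\sqrt n)$. Both \eqref{eq:red} and \eqref{eq:id} improve on this.

\subsection{A class of infinite VC dimension}

Conditions 1 and 2 do not imply Condition~3. To see this, we adapt the standard sine example of learning theory \cite{Vap98}. Let $\mu$ be the uniform distribution on $\cX=[-1,1]$, and consider the i.i.d.\ sources with densities
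\[
p^1_\theta(x)=1+\tfrac12\sin\theta x,\qquad\theta\in\R.
\]
Condition~1 is trivial. The relative entropy between two of these densities, in nats, satisfies
\[
D(P^1_\theta\|P^1_{\theta'})\le\int\frac{(p^1_\theta-p^1_{\theta'})^2}{p^1_{\theta'}}\,d\mu\le\frac{(\theta-\theta')^2}{2}.
\]
Pinsker's inequality $d^2\le2D$, applied to the $n$-fold products, gives Condition~2 with $c_\theta=1$.

On the other hand, $(x,\ldots,x)\in A_{\theta,0}$ exactly when $\sin\theta x>0$. Given bits $y_1,\ldots,y_J$, take $\theta=\pi(1+\sum_{j=1}^Jy_j2^j)$. For $1\le i\le J$, the number $2^{-i}\theta/\pi$ is the sum of an even integer, $y_i$, and a number in $(0,1)$. So $\sin(2^{-i}\theta)>0$ if and only if $y_i=0$. As $J$ is arbitrary, $V_n=\infty$ for every $n$. Theorem~\ref{thm:main} nevertheless applies to this class.

\section{Conclusions and future directions}
\label{sec:conclusion}

For smooth parametric classes of mixing sources, joint lossy coding and identification reduces to a problem about polynomially many sources. Identification adds only $O(\log n)$ bits to each block, and the class enters the leading terms of both bounds only through the dimension $k$. We leave two questions open.
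\begin{itemize}
\item We have not optimized the constant in \eqref{eq:red}. Can the redundancy $(\lambda k/2)\log n/n$, obtained in \cite{ChoEffGra96} under different smoothness assumptions, be achieved together with identification?
\item Our estimator uses $n$ past blocks and treats each as a single observation. How little memory suffices for \eqref{eq:id}?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Ris84}
J.~Rissanen, ``Universal coding, information, prediction, and estimation,'' \emph{IEEE Trans. Inf. Theory}, vol.~30, no.~4, 1984.

\bibitem{Rag08}
M.~Raginsky, ``Joint fixed-rate universal lossy coding and identification of continuous-alphabet memoryless sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008; arXiv:cs/0512015.

\bibitem{Rag07}
M.~Raginsky, ``Joint universal lossy coding and identification of stationary mixing sources,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2007; arXiv:0704.2644.

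\bibitem{Rag09}
M.~Raginsky, ``Joint universal lossy coding and identification of stationary mixing sources with general alphabets,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009; arXiv:0901.1904.

\bibitem{DevLug01}
L.~Devroye and G.~Lugosi, \emph{Combinatorial Methods in Density Estimation}. Springer, 2001.

\bibitem{KonZha02}
I.~Kontoyiannis and J.~Zhang, ``Arbitrary source models and Bayesian codebooks in rate-distortion theory,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~8, 2002.

\bibitem{ChoEffGra96}
P.~A. Chou, M.~Effros, and R.~M. Gray, ``A vector quantization approach to universal noiseless coding and quantization,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~4, 1996.

\bibitem{ChoLooGra89}
P.~A. Chou, T.~Lookabaugh, and R.~M. Gray, ``Entropy-constrained vector quantization,'' \emph{IEEE Trans. Acoust., Speech, Signal Process.}, vol.~37, no.~1, 1989.

\bibitem{Lin02}
T.~Linder, ``Learning-theoretic methods in vector quantization,'' in \emph{Principles of Nonparametric Learning}, L.~Gy\"orfi, Ed. Springer, 2002.

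\bibitem{LeC73}
L.~Le~Cam, ``Convergence of estimates under dimensionality restrictions,'' \emph{Ann. Statist.}, vol.~1, 1973.

\bibitem{BarCov91}
A.~R. Barron and T.~M. Cover, ``Minimum complexity density estimation,'' \emph{IEEE Trans. Inf. Theory}, vol.~37, no.~4, 1991.

\bibitem{Bir06}
L.~Birg\'e, ``The Brouwer Lecture 2005: Statistical estimation with model selection,'' arXiv:math/0605187, 2006.

\bibitem{She25}
E.~Shekhtman, Y.~Zhou, I.~Ziemann, N.~Matni, and S.~Tu, ``Nearly instance-optimal parameter recovery from many trajectories via Hellinger localization,'' arXiv:2510.06434, 2025.

\bibitem{Ber27}
S.~N. Bernstein, ``Sur l'extension du th\'eor\`eme limite du calcul des probabilit\'es aux sommes de quantit\'es d\'ependantes,'' \emph{Math. Ann.}, vol.~97, 1927.

\bibitem{Yu94}
B.~Yu, ``Rates of convergence for empirical processes of stationary mixing sequences,'' \emph{Ann. Probab.}, vol.~22, no.~1, 1994.

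\bibitem{Vap98}
V.~N. Vapnik, \emph{Statistical Learning Theory}. Wiley, 1998.

\end{thebibliography}

\end{document}
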